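\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\per}{\operatorname{per}}
\newcommand{\med}{\operatorname{med}}

\title{A Short Proof of the Perimeter Inequality\\ for Mean Distances on Convex Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shen recently showed that the mean distance between two independent uniform points on the boundary of a planar convex body is greater than one sixth of the perimeter. We give a short proof of this sharp inequality. The main step of the original argument, a comparison of distributions, is replaced by the addition formula for the cosine.
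\end{abstract}

\section{Introduction}

By a convex body we mean a compact convex set $K\subset\R^2$ with nonempty interior. We write $\per K$ for its perimeter and study the mean distance
\[
  \theta(K)=\E|B_1-B_2|,
\]
where $B_1$ and $B_2$ are drawn independently from the normalized arclength measure on $\partial K$.

Gusakova and Zaporozhets conjectured that the ratio $\theta(K)/\per K$ always lies in $(1/6,\,2/\pi^2]$; see \cite[Eq.~(5)]{Tok26}. Tokmachev \cite{Tok24} settled the upper estimate, and Shen \cite{Shen} the lower one. This note gives a simpler proof of Shen's theorem.

\begin{thm}\label{thm:main}
Every convex body $K\subset\R^2$ satisfies
\[
  \theta(K)>\frac{\per K}{6},
\]
and $1/6$ cannot be replaced by a larger constant.
\end{thm}

For two uniform points inside $K$, the mean distance $\Delta(K)$ is less than $\per K/6$, by a theorem of Bonnet, Gusakova, Th\"ale and Zaporozhets \cite{BGTZ}. Theorem~\ref{thm:main} therefore contains the planar case $\Delta(K)<\theta(K)$ of the Zaporozhets--Tarasov conjecture, which was proved by other means in \cite{ShenZT} and \cite{Kuk}.

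We keep two ideas from \cite{Shen}. The first is to bound $\theta(K)$ from below by an integral over half-boundaries, that is, over arcs joining parallel supporting lines. The second is to express this integral through the median of three points and to hold two of them fixed while the half-boundary turns. At that stage \cite{Shen} uses stochastic monotonicity to compare the median with a single sample on each of a family of intervals, integrates over the family, and applies Cauchy's perimeter formula. Strictness is then obtained by going through the comparison again and classifying its equality cases.

These steps can be omitted. We freeze the third point too, at a fixed fraction of the length of the half-boundary (the usual quantile coupling). The tangent angle at the median becomes a monotone function, and the following lemma gives both the constant and the condition for strictness.

\begin{lem}\label{lem:monotone}
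Let $\varphi\le\psi<\varphi+\pi$, and let $m:[\psi-\pi,\varphi]\to[\varphi,\psi]$ be nondecreasing. Then
\[
  \int_{\psi-\pi}^{\varphi}\sin\bigl(m(t)-t\bigr)\,dt\ge 1+\cos(\psi-\varphi).
\]
The inequality is strict if $\varphi<m(t)<\psi$ on a set of positive measure.
\end{lem}

\begin{proof}
Put $c=(\varphi+\psi)/2$, $\beta=(\psi-\varphi)/2$ and $\delta=\pi/2-\beta$. Substitute $t=c-\pi/2+x$ and $m(t)=c+\eta(x)$. Then $\eta:[-\delta,\delta]\to[-\beta,\beta]$ is nondecreasing, and the integral equals
\[
  \int_{-\delta}^{\delta}\cos\bigl(\eta(x)-x\bigr)\,dx
  =\int_{-\delta}^{\delta}\cos\eta(x)\cos x\,dx
  +\int_0^{\delta}\bigl(\sin\eta(x)-\sin\eta(-x)\bigr)\sin x\,dx.
\]
The last term is nonnegative by monotonicity, as in Chebyshev's integral inequality. The preceding term is at least $2\cos\beta\sin\delta=1+\cos2\beta$, and is larger if $|\eta|<\beta$ on a set of positive measure.
\end{proof}

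\section{The lower bound}

Rescale $K$ so that $\per K=1$, and let $r:\R\to\partial K$ be a $1$-periodic counterclockwise parametrization by arclength. By convexity, the angle $\alpha(s)$ of the right tangent at $r(s)$ can be chosen nondecreasing and right-continuous, with
\[
  \alpha(s+1)=\alpha(s)+2\pi,
  \qquad r'(s)=(\cos\alpha(s),\sin\alpha(s))\quad\text{a.e.}
\]
The function $\sigma(t)=\min\{s:\alpha(s)\ge t\}$ is nondecreasing, and $\sigma(t+2\pi)=\sigma(t)+1$. The \emph{half-boundary} in direction $t$ is the image under $r$ of the interval
\[
  I_t=\{s:t\le\alpha(s)<t+\pi\}=[\sigma(t),\sigma(t+\pi)).
\]
Together, $I_t$ and $I_{t+\pi}$ make up one period. With $u_t=(-\sin t,\cos t)$, the height $\langle r(s),u_t\rangle$ has derivative $\sin(\alpha(s)-t)$, so it rises on $I_t$ and falls on $I_{t+\pi}$. The height is not constant, and hence the length $S(t)$ of $I_t$ is positive. Define
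\[
  W(t)=\frac1{S(t)}\int_{I_t}\bigl(s-\sigma(t)\bigr)\bigl(\sigma(t+\pi)-s\bigr)
  \sin\bigl(\alpha(s)-t\bigr)\,ds.
\]
We show that $\int_0^{2\pi}W(t)\,dt$ lies between $1/6$ and $\theta(K)$. The first of these two estimates to be proved is Shen's reduction \cite[Prop.~2.1]{Shen} in a different notation. As in \cite{Shen}, it is the source of strictness for polygons.

\begin{prop}\label{prop:halves}
We have $\theta(K)\ge\int_0^{2\pi}W(t)\,dt$, with strict inequality if $K$ is a polygon.
\end{prop}

\begin{proof}
Discard the countably many $t$ for which $\partial K$ contains a segment orthogonal to $u_t$. For all other $t$, the height is strictly monotone on both $I_t$ and $I_{t+\pi}$. Let $y$ range over the heights of interior points of $K$. The line at height $y$ cuts $r(I_t)$ into a lower arc of length $a$ and an upper arc of length $b$. It cuts $r(I_{t+\pi})$ into a lower arc of length $a'$ and an upper arc of length $b'$. These four lengths are continuous in $y$ and sum to $1$.

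The line separates $B_1$ from $B_2$ with probability $2(a+a')(b+b')$, and the separating heights fill an interval of length $|\langle B_1-B_2,u_t\rangle|$. Since $|z|=\frac12\int_0^\pi|\langle z,u_t\rangle|\,dt$ for $z\in\R^2$, it follows that
\[
  \theta(K)=\int_0^\pi\!\!\int(a+a')(b+b')\,dy\,dt.
\]
Because $a+b+a'+b'=1$,
\begin{equation}\label{eq:square}
  (a+a')(b+b')=\frac{ab}{a+b}+\frac{a'b'}{a'+b'}
  +\frac{(ab'-a'b)^2}{(a+b)(a'+b')}.
\end{equation}
The substitution $y=\langle r(s),u_t\rangle$ shows that the first two terms on the right have $y$-integrals $W(t)$ and $W(t+\pi)$. Dropping the third term gives the inequality.

If $K$ is a polygon, then $I_t$ and $I_{t+\pi}$ are constant on some open interval of angles $t$. The arclength midpoints of the two half-boundaries are then two fixed, distinct points, so their heights differ for almost every such $t$. At the height of the first midpoint we have $a=b$ and $a'\ne b'$. The third term of \eqref{eq:square} is therefore positive at that height and at nearby heights, and the inequality is strict.
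\end{proof}

\begin{prop}\label{prop:sixth}
We have $\int_0^{2\pi}W(t)\,dt\ge1/6$, with strict inequality if $K$ is not a polygon.
\end{prop}

\begin{proof}
The median of three independent uniform points of $I_t$ has density
\[
  6\bigl(s-\sigma(t)\bigr)\bigl(\sigma(t+\pi)-s\bigr)/S(t)^3.
\]
Order the first two points as $p<q$, and write the third as
\[
  z_v(t)=(1-v)\sigma(t)+v\sigma(t+\pi),\qquad 0<v<1.
\]
Computing the mean of $\sin(\alpha(s)-t)$ at the median in these two ways gives
\[
  3W(t)=\int_0^1\iint_{\substack{p,q\in I_t\\ p<q}}\sin\bigl(m(t)-t\bigr)\,dp\,dq\,dv,
  \qquad m(t)=\alpha\bigl(\med(p,z_v(t),q)\bigr).
\]
For fixed $p,q,v$, the function $m$ takes values in $[\alpha(p),\alpha(q)]$. It is nondecreasing, because $\sigma$ and $\alpha$ are.

Now integrate over $0\le t<2\pi$. The integrand and the conditions on $p,q$ are invariant under $(t,p,q)\mapsto(t+2\pi,p+1,q+1)$, so we may instead let $t$ run over $\R$ and require $0\le p<1$. Two points $p<q$ both lie in $I_t$ exactly when $\alpha(q)-\pi<t\le\alpha(p)$. Put
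\[
  D=\{(p,q):0\le p<1,\ p<q,\ \alpha(q)<\alpha(p)+\pi\}.
\]
By Tonelli's theorem and Lemma~\ref{lem:monotone},
\begin{equation}\label{eq:key}
\begin{aligned}
  3\int_0^{2\pi}W(t)\,dt
  &=\int_0^1\iint_D\int_{\alpha(q)-\pi}^{\alpha(p)}\sin\bigl(m(t)-t\bigr)\,dt\,dp\,dq\,dv\\
  &\ge\iint_D\bigl(1+\cos(\alpha(q)-\alpha(p))\bigr)\,dp\,dq.
\end{aligned}
\end{equation}
The tangent turns by a total of $2\pi$ along the two arcs joining two boundary points. Thus $D$ lists each unordered pair of distinct boundary points exactly once, except for pairs with opposite tangents, where the last integrand vanishes. Since the curve is closed, the last integral equals
\[
  \frac12\int_0^1\!\!\int_0^1\bigl(1+\langle r'(p),r'(q)\rangle\bigr)\,dp\,dq
  =\frac12\Bigl(1+\Bigl|\int_0^1r'(s)\,ds\Bigr|^2\Bigr)=\frac12.
\]
This proves the inequality.

If $K$ is not a polygon, then $\alpha$ takes infinitely many values on $[0,1)$, and three of them lie in an interval shorter than $\pi$. By right-continuity, there are open intervals $J_1,J_2,J_3\subset[0,1)$ such that
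\[
  \alpha(p)<\alpha(z)<\alpha(q)<\alpha(p)+\pi
  \qquad(p\in J_1,\ z\in J_2,\ q\in J_3).
\]
For such $p,q$ and any $t\in(\alpha(q)-\pi,\alpha(p))$, we have $J_2\subset I_t$. Hence $z_v(t)\in J_2$ for an interval of values of $v$, and for these values $\alpha(p)<m(t)<\alpha(q)$. By Fubini's theorem, the strict case of Lemma~\ref{lem:monotone} occurs on a set of triples $(p,q,v)$ of positive measure, so \eqref{eq:key} is strict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:halves} and~\ref{prop:sixth} give
\[
  \theta(K)\ge\int_0^{2\pi}W(t)\,dt\ge\frac16,
\]
and for every $K$ at least one of the two inequalities is strict. Undoing the scaling yields $\theta(K)>\per K/6$.

For optimality we use the standard example $[0,1]\times[0,\varepsilon]$. As $\varepsilon\to0$, its perimeter tends to $2$, and a uniform point of its boundary converges in law to a uniform point of the unit segment. The mean distance therefore tends to $\int_0^1\int_0^1|x-y|\,dx\,dy=1/3$, and its ratio to the perimeter tends to $1/6$.
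\end{proof}

\end{document}
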